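\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{emp}{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TC}{\mathit{TC}}

\begin{document}

\title{Lattice structure and obvious strategy-proofness\\ in object reallocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask on which preference domains an \emph{efficient}, \emph{individually rational}, and \emph{strategy-proof} reallocation rule can have a lattice of Nash equilibrium allocations, as the crawler does.
On a path-connected domain, such a rule exists if and only if preferences are single-peaked on a tree and agree on the cyclic order of any three objects that do not lie on one path.
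An extension of the crawler then has the lattice structure and is obviously strategy-proof.
On a minimally rich domain closed under reversal, such a rule exists if and only if preferences are group-separable, whereas an obviously strategy-proof rule exists only for caterpillar hierarchies.
Neither property implies the other, even when the rule may be chosen freely.
\end{abstract}

\section{Introduction}
We study exchange among agents who each own one indivisible object, such as a time slot or a parking space, and who cannot use money.
A \emph{rule} turns reported preferences into an allocation.
We call it \emph{admissible} if it is \emph{efficient}, \emph{individually rational}, and \emph{strategy-proof}.
Top trading cycles (TTC) is admissible, and with unrestricted strict preferences no other rule is \citep{ss,ma}.

\emph{Strategy-proofness} leaves two difficulties.
Agents may fail to see that the truth is optimal, which is the concern behind \emph{obvious strategy-proofness} \citep{li}.
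The direct revelation game may also have untruthful Nash equilibria that some agents prefer to the truthful one.

With single-peaked preferences, the \emph{crawler} avoids both.
\citet{bade} shows that it is admissible and obviously strategy-proof.
\citet{kura} shows that its equilibrium allocations form a lattice under Pareto dominance, running from the endowment up to the truthful allocation.
The two properties also occur together in the division problem of \citet{sprumont}, where sequential allotment rules have both \citep{bt,amn}.

\citet{kura} asks how the two properties are related and which conditions give rise to each.
That paper notes that an obviously strategy-proof rule can lack the lattice structure.
It leaves open whether the lattice structure implies obvious strategy-proofness, and it considers only single-peaked preferences.

We answer by characterizing the domains that admit a \emph{lattice rule}, meaning an admissible rule with the lattice structure.
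We do so for two broad families of domains, and the relation between the two properties runs in opposite directions in them.

A \emph{path-connected} domain admits a lattice rule exactly when it is \emph{cyclically single-peaked} on a tree (Theorem~\ref{thm:path}).
Every tree supports such a domain, and these domains contain Condorcet cycles unless the tree is a line.
We extend the crawler to all of them, describe its equilibrium allocations explicitly, and show that it is obviously strategy-proof.
So in this family, whenever the lattice structure is attainable, obvious strategy-proofness is attainable with it.
The converse fails.

A minimally rich domain that is \emph{closed under reversal} admits a lattice rule exactly when it is group-separable.
It admits an admissible obviously strategy-proof rule exactly when, in addition, its groups form a caterpillar (Theorem~\ref{thm:sym}).
Hence, already with four objects, there is a domain that has a lattice rule although \emph{no} admissible rule is obviously strategy-proof.
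Finally, in the division problem even a unique equilibrium allocation does not imply obvious strategy-proofness (Theorem~\ref{thm:div}).

The closest domain result is due to \citet{lz}.
For path-connected domains containing two mutually reversed preferences, they show that an admissible obviously strategy-proof rule satisfying a fairness axiom exists exactly when the domain is single-peaked on a line.
Theorem~\ref{thm:path} concerns equilibria, imposes no fairness axiom, and needs no reversed pair.
Dropping that pair is what brings in the trees.
\citet{gt} characterize the domains on which TTC is the only admissible rule.
\citet{bmrs} study the crawler through improving swaps, and our commutation argument is the one familiar from chip-firing \citep{bls}.
Our rule for group-separable domains is a deferred acceptance rule.
On the unrestricted domain, deferred acceptance is efficient and has only stable equilibrium allocations when priorities are acyclic \citep{ergin,hk}.
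Our priorities are not acyclic, and the domain restriction takes the place of that condition.

Section~\ref{sec:prelim} gives the definitions, Section~\ref{sec:results} the results, and Section~\ref{sec:concl} some remaining questions.
All proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{Model}
Let $O$ be a set of $n\ge3$ objects.
Each object has its own owner, and ``agent $a$'' means the owner of $a$.
An \textbf{allocation} $x$ gives each agent $i$ a different object $x_i$.
The endowment allocation is $\omega$.
A \textbf{preference} is a linear order on $O$, which we list from best to worst.
All agents draw their preferences from a \textbf{domain} $\D$, and $\D|_S$ is the set of rankings it induces on $S\subseteq O$.
A \textbf{rule} $f$ selects an allocation $f(R)$ for each profile $R\in\D^n$.

The domain is \textbf{minimally rich} if each object is ranked first by some preference.
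Write $a\sim b$ if one preference in $\D$ begins with $a,b$ and another begins with $b,a$.
The domain is \textbf{path-connected} if the graph $\sim$ on $O$ is connected, which implies minimal richness.
It is \textbf{symmetric} if it contains the reverse of each of its preferences.
The unrestricted domain has all three properties.

A rule is \emph{efficient} if $f(R)$ is never Pareto dominated.
It is \emph{individually rational} if no agent gets an object they rank below their endowment.
It is \emph{strategy-proof} if no agent ever gains by misreporting.
It is \textbf{admissible} if it has these three properties.
It is \emph{non-bossy} if a change of report that leaves the agent's own object unchanged leaves the allocation unchanged.

A rule is \textbf{obviously strategy-proof} (OSP) if it is implemented by an extensive game form, with a strategy for each agent and preference, that meets the following condition.
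At each history consistent with the strategy, the worst object that can result from continuing with it is at least as good as the best object that can result from another action.\footnote{We use perfect information, which is without loss of generality \citep{ag}.}

\subsection{The direct revelation game and lattice structure}
Given the true profile $R$, let $\E^f(R)$ be the set of outcomes of pure Nash equilibria of the game in which agents simultaneously report preferences in $\D$ to $f$.
Write $x\succeq_R y$ if every agent weakly prefers $x$ to $y$.
Let $x\vee y$ be the vector that gives each agent $i$ the better of $x_i$ and $y_i$.

A \textbf{lattice rule} is an admissible rule such that $(\E^f(R),\succeq_R)$ is a lattice for each $R$.
A rule satisfies \textbf{truthful dominance} if $f(R)\succeq_R x$ for each $R$ and each $x\in\E^f(R)$.
Every lattice rule satisfies it.
Indeed, a finite lattice has a greatest element, and $f(R)$ is an efficient member of $\E^f(R)$.

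\subsection{Trees and the tree crawler}
Let $T$ be a tree with vertex set $O$.
An object is \textbf{between} $a$ and $c$ if it is an inner vertex of the path joining them.
A \textbf{branch at} $a$ is a component of $T-a$.
A \textbf{tripod} is a set of three objects none of which is between the other two.

The domain is \textbf{cyclically single-peaked on} $T$ if:
\begin{enumerate}
\item[(C1)] whenever $b$ is between $a$ and $c$, no preference ranks $b$ last among the three;
\item[(C2)] on each tripod, any two preferences are rotations of each other, as are $abc$, $bca$, and $cab$.
\end{enumerate}
Condition (C1) is single-peakedness on a tree \citep{demange}.
On a line, (C2) is vacuous.
For an example on any tree, draw $T$ in the plane, walk once around it starting along any edge in either direction, and list the objects in order of first visit.
The resulting preferences form a path-connected domain satisfying (C1) and (C2).

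A \textbf{ring} is a set $C$ of at least two objects, none of which is between two others.
For $a\in C$, the other members lie in a single branch at $a$, denoted by $B_C(a)$.
The \textbf{interior} of $C$ is $I(C)=\bigcap_{a\in C}B_C(a)$.
By (C2), all preferences rank $C$ as rotations of one cyclic order.
Let $\pi_C(a)$ be the predecessor of $a$ in that order.
Thus, unless $a$ is ranked first in $C$, the member of $C$ just above it is $\pi_C(a)$.
In a \textbf{trade along} $C$, the holder of each $a\in C$ receives $\pi_C(a)$.

Given a profile $R$, a ring $C$ is \textbf{open} at an allocation if:
\begin{enumerate}
\item[(O1)] the holder of each $a\in C$ prefers $\pi_C(a)$ to $a$;
\item[(O2)] the holder of each $e\in I(C)$ prefers $e$ to every member of $C$.
\end{enumerate}
A \textbf{run} at $R$ is a finite, possibly empty, sequence of trades along open rings.
Let $\A(R)$ be the set of allocations that runs reach from $\omega$.

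\paragraph{The tree crawler:}
Start from $\omega$, and let $S$ denote the set of remaining objects.
Repeat the following until $S$ is empty.
\begin{enumerate}
\item If some agents hold their best object in $S$, they leave with it.
\item If no agent does, the holder of each $a\in S$ points to the branch $B_a$ at $a$ that contains their best object in $S$.
Choose $a$ with $B_a$ minimal under inclusion.
Let $C$ consist of $a$ and each $z\in S\cap B_a$ such that no object of $S$ is between $a$ and $z$.
Trade along $C$.
\end{enumerate}
By Lemma~\ref{lem:alg}, $C$ is a ring, and the outcome $\TC(R)$ does not depend on the choices made.
On a line, $\TC$ is the crawler.

\subsection{Groups and the hierarchical rule}
A \textbf{hierarchy} splits $O$ into two nonempty \textbf{halves}, splits each half again, and continues down to singletons.
The sets obtained, including $O$, are its \textbf{groups}.
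The domain is \textbf{group-separable} if, for some hierarchy, each preference ranks one half of each split entirely above the other \citep{inada}.
The hierarchy is a \textbf{caterpillar} if each split has a singleton half.

The \textbf{priority at a group} $G$ ranks each agent by the size of the smallest group containing both $G$ and the agent's endowment.
Smaller sizes come first, and ties follow a fixed order of the agents.
The priority at an object $o$ is the priority at $\{o\}$.

\paragraph{The hierarchical rule:}
Assign all agents to $O$.
The agents assigned to a group apply to the half they prefer.
A half with more applicants than objects admits as many as it has objects, in order of priority, and sends the rest to the other half.
Continue down to singletons.

\section{Results}\label{sec:results}
Our first example has a lattice of equilibria on a domain that is not single-peaked on any line.

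\begin{emp}[\textit{A lattice on a star}]
Let $T$ have center $m$ and leaves $a,b,c$, and let
\[
\D=\{ambc,\ bmca,\ cmab,\ mabc,\ mbca,\ mcab\}.
\]
Agents $a,b,c,m$ have preferences $bmca$, $cmab$, $ambc$, $mabc$, respectively.
The only ring that is ever open is $\{a,b,c\}$, and it can trade twice.
Listing the agents in the same order, the equilibrium allocations of the tree crawler form the chain
\[
\omega=(a,b,c,m)\ \preceq_R\ (c,a,b,m)\ \preceq_R\ (b,c,a,m)=\TC(R).
\]
\end{emp}

Among path-connected domains, this construction covers every case in which a lattice rule exists.

\begin{thm}\label{thm:path}
Let $\D$ be path-connected. The following are equivalent.
\begin{enumerate}
\item[(i)] $\D$ admits a lattice rule.
\item[(ii)] $\D$ admits an admissible rule satisfying truthful dominance.
\item[(iii)] $\D$ is cyclically single-peaked on some tree.
\end{enumerate}
Under (iii), the tree crawler is an OSP lattice rule.
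For each $R$, its set of equilibrium allocations is $\A(R)$.
This set is closed under $\vee$, its greatest element is $\TC(R)$, and its least element is $\omega$.
\end{thm}

A preference and its reverse violate (C2) on any tripod.
So if a path-connected domain contains such a pair, it admits a lattice rule if and only if it is single-peaked on a line.

The next example shows that a path-connected domain can admit an admissible OSP rule and no lattice rule.

\begin{emp}[\textit{Obvious strategy-proofness without a lattice rule}]
Let $\D$ contain all rankings of $\{a,b,c\}$ except $cab$.
Then $a\sim b\sim c$ and $acb\in\D$, so there is no lattice rule by Lemma~\ref{lem:triple}.

Now offer $a$ to agent $a$.
If it is declined, offer $\{a,b\}$ to agent $b$.
If these are declined, offer all objects to agent $c$.
Each agent accepts exactly when their first choice is offered.
As in the crawler, the agents displaced by this choice move one step along $a,b,c$.
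The two remaining agents then swap if both agree.
Agent $a$ declines only if they prefer $b$ to $a$, and agent $b$ declines only with preference $cba$.
Holdings therefore only improve, and an agent who declines is guaranteed the best object offered.
The rule is admissible and OSP.
\end{emp}

On symmetric domains the comparison is reversed.

\begin{thm}\label{thm:sym}
Let $\D$ be minimally rich and symmetric.
\begin{enumerate}
\item[(a)] $\D$ admits a lattice rule if and only if it is group-separable.
The same condition characterizes the existence of an admissible rule satisfying truthful dominance.
When it holds, the hierarchical rule is a lattice rule with least equilibrium allocation $\omega$.
\item[(b)] $\D$ admits an admissible OSP rule if and only if it is group-separable with a caterpillar hierarchy.
The hierarchical rule is then OSP.
\end{enumerate}
\end{thm}

\begin{emp}[\textit{A lattice rule without obvious strategy-proofness}]
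There are two morning slots and two evening slots.
Let $\D$ consist of the eight preferences that rank both morning slots above both evening slots, or the other way round.
By Theorem~\ref{thm:sym}, the hierarchical rule is a lattice rule, and no admissible rule is OSP.
\end{emp}

Finally, consider the problem of \citet{sprumont}.
A fixed amount of a divisible good is shared among agents with continuous single-peaked preferences over their own amounts.

\begin{thm}\label{thm:div}
In the division problem with four agents, there is an efficient and strategy-proof rule that is not OSP, although at each profile the truthful allocation is its only Nash equilibrium allocation.
\end{thm}

This rule is securely implementable in the sense of \citet{ssy}.
Thus the obvious strategy-proofness of sequential allotment rules is not a consequence of their lattice structure.

\section{Concluding remarks}\label{sec:concl}
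The lattice structure and obvious strategy-proofness are logically independent.
Their joint appearance in the crawler nevertheless has an explanation.
On a path-connected domain, a lattice rule can exist only if preferences are cyclically single-peaked.
Each agent then wants to move in a single direction, and can safely reveal that direction.

Three questions are not settled here.
We do not classify the domains that are neither path-connected nor symmetric.
We do not characterize the path-connected domains that admit an admissible OSP rule.
We also do not determine whether the tree crawler is the only lattice rule on each domain of Theorem~\ref{thm:path}.

\appendix
\section*{Appendix: Proofs}
Domains are minimally rich throughout.
An agent \emph{stays} if their report ranks their endowment first.
For an allocation $x$, let $R^x$ be any profile in which each agent $i$ ranks $x_i$ first.
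Every efficient rule selects $x$ at $R^x$.

\subsection*{Preliminary lemmas}
The first lemma is Lemma~3 of \citet{kura}, stated for general rules.

\begin{lem}\label{lem:ne}
Let $f$ be admissible and non-bossy.
\begin{enumerate}
\item[(a)] If $f(R)=x$, then $f(R^x_i,R_{-i})=x$.
\item[(b)] $x\in\E^f(R)$ if and only if $f_i(R_i,R^x_{-i})=x_i$ for each $i$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \emph{strategy-proofness}, $i$ still gets $x_i$, and \emph{non-bossiness} applies.

(b) If $R'$ is an equilibrium with outcome $x$, then \emph{strategy-proofness} gives $f_i(R_i,R'_{-i})=x_i$.
Hence $f(R_i,R'_{-i})=x$, and we apply (a) to the other agents in turn.
Conversely, the condition and \emph{strategy-proofness} make $R^x$ an equilibrium.
\end{proof}

In Lemmas~\ref{lem:basic}--\ref{lem:tripod}, $f$ is admissible and satisfies truthful dominance.

\begin{lem}\label{lem:basic}
\begin{enumerate}
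\item[(a)] $f$ is non-bossy.
\item[(b)] If the agents outside $S$ stay, the outcome depends only on the rankings of $S$.
This defines an admissible rule on $\D|_S$ satisfying truthful dominance.
\item[(c)] If $a\sim b$ and agents $a$ and $b$ rank each other's object first, they swap.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose $f_i(R'_i,R_{-i})=f_i(R)$.
Each of the two profiles is an equilibrium when the other is true.
By truthful dominance, each $j\ne i$ weakly prefers each outcome to the other, so the outcomes coincide.

(b) Agents in $S$ can only receive objects in $S$.
By \emph{strategy-proofness}, two reports with the same ranking of $S$ give the agent the same object.
By (a), they give the same allocation.
The four properties are inherited.

(c) If the two reports begin with $b,a$ and with $a,b$, then \emph{individual rationality} and \emph{efficiency} force the swap.
Lemma~\ref{lem:ne}(a) extends this to all reports with the same first choices.
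\end{proof}

\begin{lem}\label{lem:triple}
If $\D|_{\{a,b,c\}}$ contains $abc$, $bac$, $bca$, and $cba$, then it contains neither $acb$ nor $cab$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:basic}(b), assume $O=\{a,b,c\}$, so that $a\sim b\sim c$.
By symmetry, it suffices to exclude $acb$.
Let $R$ give agents $a,b,c$ the preferences $bac$, $acb$, $bca$.
Let $x$ swap $b$ and $c$.

Against $R^x$, agent $a$ keeps $a$ by Lemma~\ref{lem:basic}(c).
Agent $b$ cannot get $a$ and so gets $c$.
Agent $c$ gets their first choice $b$.
Thus $x\in\E^f(R)$.
At $R$, however, agents $a$ and $b$ swap by Lemma~\ref{lem:basic}(c).
Agent $c$ is worse off than at $x$, a contradiction.
\end{proof}

\subsection*{Necessity on path-connected domains}
Let $\D$ be path-connected.
By Lemma~\ref{lem:triple}, if $a\sim b\sim c$ with $a\ne c$, no preference ranks $b$ below both $a$ and $c$.
The graph $\sim$ therefore has no cycle, since the worst object on a cycle would be such a $b$.
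So it is a tree $T$.
For the same reason, the worst object on any path is an endpoint, which gives (C1).
Two more lemmas give (C2).

Given a path $a_0,\ldots,a_m$ in $T$ and $k\ge1$, call agent $a_k$ \emph{tight} if their report begins with $a_{k-1},a_k$.
A tight agent receives one of these two objects.

\begin{lem}\label{lem:chain}
Let $m\ge1$.
Suppose agent $a_0$ ranks $a_m$ first and agents $a_1,\ldots,a_{m-1}$ are tight.
Then agent $a_0$ gets $a_m$, and each agent $a_k$ with $k\ge1$ gets $a_{k-1}$, in either of the following cases:
\begin{enumerate}
\item[(a)] agent $a_m$ is tight;
\item[(b)] agent $a_m$ prefers $a_{m-1}$ to $a_m$, and all agents off the path stay.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \emph{strategy-proofness}, we may assume that the report of agent $a_0$ begins with $a_m,a_{m-1}$.
By induction on $m$, or by \emph{individual rationality} if $m=1$, this agent can obtain $a_{m-1}$.
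So they get $a_m$ or $a_{m-1}$.
In the second case, agent $a_m$ keeps $a_m$, and both would gain from a swap.
Hence agent $a_0$ gets $a_m$.
Tightness then determines the objects of agents $a_m,a_{m-1},\ldots,a_1$ in turn.

(b) Agent $a_0$ can again obtain $a_{m-1}$, and by (C1) gets $a_m$ or $a_{m-1}$.
In the second case, the tight agents take $a_0,\ldots,a_{m-2}$ and agent $a_m$ keeps $a_m$, which is inefficient.
So agent $a_0$ gets $a_m$, and agent $a_m$ gets some $a_j$ with $j<m$.
If $j=m-1$, tightness finishes the proof.

Suppose $j<m-1$, and call the outcome $z$.
By tightness, agents $a_{j+1},\ldots,a_{m-1}$ keep their endowments in $z$.
Define $R^*$ by changing two preferences.
That of agent $a_0$ now begins with $a_{m-1},a_m$, and that of agent $a_m$ begins with $a_j$.

Against $R^z$, agent $a_0$ cannot get $a_{m-1}$, whose owner stays, and so gets $a_m$.
For the other agents, the condition of Lemma~\ref{lem:ne}(b) follows from Lemma~\ref{lem:ne}(a).
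Thus $z\in\E^f(R^*)$.
But part (a), applied to $a_0,\ldots,a_{m-1}$, shows that $f(R^*)$ gives $a_j$ to agent $a_{j+1}$.
Agent $a_m$ is worse off than at $z$, a contradiction.
\end{proof}

\begin{lem}\label{lem:tripod}
If $\{u,v,w\}$ is a tripod, $\D|_{\{u,v,w\}}$ does not contain both $vwu$ and $wvu$.
\end{lem}
\begin{proof}
Suppose it does.
Let $u=a_0,\ldots,a_m=v$ be the path from $u$ to $v$, which avoids $w$.
Define $R$ as follows.
Agents $u$ and $w$ rank $v$ first, agent $v$ ranks $w$ first, agents $a_1,\ldots,a_{m-1}$ are tight, and everyone else stays.
We check the condition of Lemma~\ref{lem:ne}(b) for two allocations.
It holds automatically for any agent who receives their first choice.

Let $x$ swap $v$ and $w$.
Against $R^x$, agent $a_k$ with $0<k<m$ keeps $a_k$, because agent $a_{k-1}$ stays.
Agent $u$ keeps $u$, by Lemma~\ref{lem:basic}(c) in the market $\{u,v,w\}$.
So $x\in\E^f(R)$.

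Let $y$ give $v$ to agent $u$, give $a_{k-1}$ to each agent $a_k$ with $k\ge1$, and leave the rest unchanged.
Choose $R^y$ so that agents $a_1,\ldots,a_m$ are tight.
Against $R^y$, agent $w$ keeps $w$ by Lemma~\ref{lem:chain}(a).
Since $a_{m-1}$ is between $v$ and $w$, agent $v$ prefers $a_{m-1}$ to $v$, and gets $a_{m-1}$ by Lemma~\ref{lem:chain}(b).
So $y\in\E^f(R)$.

Now $x$ gives $v$ to agent $w$, while $y$ gives it to agent $u$.
Both rank $v$ first, so no allocation dominates both $x$ and $y$, a contradiction.
\end{proof}

\begin{prop}\label{prop:nec}
In Theorem~\ref{thm:path}, (ii) implies (iii).
\end{prop}
\begin{proof}
It remains to prove (C2).
On a tripod, draw an arrow from $v$ to $w$ if some induced ranking begins with $v,w$.
By minimal richness, an arrow leaves each of the three objects.
By Lemma~\ref{lem:tripod}, no two arrows are opposite.
So the arrows form a directed triangle, and the induced rankings are the three rotations of one order.
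\end{proof}

\subsection*{The tree crawler}
Let $\D$ be cyclically single-peaked on $T$.
We use two consequences of (C1).
The objects preferred to $a$ all lie in one branch at $a$.
If $z$ is preferred to $a$, then so is every object between $a$ and $z$.

\begin{lem}\label{lem:ring}
Let $C$ be a ring and $a\in C$.
\begin{enumerate}
\item[(a)] If a preference ranks some $z\in B_C(a)\setminus I(C)$ above $a$, it ranks $\pi_C(a)$ above $a$.
\item[(b)] Suppose that, at some allocation, $C$ satisfies (O1) and a ring $C'$ is open.
If $C$ meets $I(C')$, then $C\subseteq I(C')$.
\item[(c)] If a ring $C'\ne C$ contains $a$ and $B_{C'}(a)=B_C(a)$, then one of the two rings meets the interior of the other.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $z\notin B_C(c)$ for some $c\in C\setminus\{a\}$, while $a\in B_C(c)$.
So $c$ equals $z$ or is between $a$ and $z$.
Hence $c$ is ranked above $a$, and therefore so is $\pi_C(a)$.

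(b) Let $e\in C\cap I(C')$.
The path from $e$ to any object outside $I(C')$ contains a member of $C'$.
By (O2) and (C1), the holder of $e$ therefore prefers no such object to $e$.
By (O1), $\pi_C(e)\in I(C')$.
Repeat this around $C$.

(c) By symmetry, assume there is $c\in C\setminus C'$.
Then $c\in B_{C'}(a)$.
If $c\notin I(C')$, some $c'\in C'$ is between $a$ and $c$.
The path from $a$ to $c$ contains no other member of $C$, so its inner vertices lie in $I(C)$.
Thus $c'\in I(C)$.
\end{proof}

\begin{lem}\label{lem:join}
Fix $R$.
\begin{enumerate}
\item[(a)] Let $C$ be open at $h$, let $h'$ result from trading along it, and consider a run from $h$ to $z$.
If the run uses $C$, then $z$ can be reached from $h'$.
If not, then $C$ is open at $z$ with the same holders as at $h$, and trading along it at $z$ gives an allocation that can be reached from $h'$.
\item[(b)] $\A(R)$ is closed under $\vee$.
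\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $C\ne C'$ be open at the same allocation.
If they share an object $a$, its holder prefers both $\pi_C(a)$ and $\pi_{C'}(a)$ to $a$, so $B_C(a)=B_{C'}(a)$.
By Lemma~\ref{lem:ring}(b) and (c), one ring lies in the interior of the other, which contradicts $a\in C\cap C'$.
So the rings are disjoint.

By Lemma~\ref{lem:ring}(b), $C'$ lies either inside or outside $I(C)$.
After a trade along $C'$, the set $I(C)$ is therefore held by the same agents, each weakly better off.
Hence $C$ is still open.
The same holds with the roles exchanged, so the two trades commute.
Applying this along the run proves (a).

(b) Fix $x\in\A(R)$.
We show, by induction on the length of a run to $y$, that $x\vee y$ can be reached from both $x$ and $y$.
For $y=\omega$ this is clear.
Suppose it holds for $y$, put $z=x\vee y$, and let $y'$ result from $y$ by a trade along $C$.
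Apply (a) to a run from $y$ to $z$.

If the run uses $C$, then $z$ can be reached from $y'$.
So $z\succeq_R y'$ and $x\vee y'=z$.
If it does not, the holders of $C$ have $z_i=y_i$.
Trading along $C$ at $z$ then yields $x\vee y'$, which can be reached from $y'$ and, through $z$, from $x$.
\end{proof}

Call a run \emph{clean} if, after each trade, the holders of the interior of its ring never trade again.

\begin{lem}\label{lem:alg}
The trades of the tree crawler form a clean run.
Its outcome is efficient and is the greatest element of $\A(R)$.
On a line, it is the outcome of the crawler.
\end{lem}
\begin{proof}
Consider the object $a$ and the set $C$ chosen in step 2.
The set $C\setminus\{a\}$ is nonempty and lies in one branch at $a$.
A path between two of its members is contained in the union of their paths to $a$, and no object of $S$ is an inner vertex of those paths.
So $C$ is a ring.

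Every object of $S\cap B_a$ outside $C$ is separated from $a$ by a member of $C$.
Hence $I(C)\cap S=\emptyset$.
The holders of $I(C)$ have thus left with objects they prefer to all of $S$.
This gives (O2) and cleanness.

For $z\in C\setminus\{a\}$, each branch at $z$ other than $B_C(z)$ is a proper subset of $B_a$.
By minimality, $B_z=B_C(z)$.
Also $B_a=B_C(a)$.
Lemma~\ref{lem:ring}(a), applied to each holder's best object in $S$, gives (O1).

Each step removes an agent or improves some holdings, so the procedure ends.
Agents leave with their best remaining objects, so the outcome is efficient.
By Lemma~\ref{lem:join}(b), $\A(R)$ has a greatest element, which must equal any efficient member of $\A(R)$.

In a step of the crawler, the selected agent moves left to their best remaining object, past agents who all want to move right.
This is a sequence of trades along open rings of size two.
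So the crawler's outcome is also an efficient member of $\A(R)$.
\end{proof}

\begin{lem}\label{lem:osp}
The tree crawler is admissible, non-bossy, and OSP.
\end{lem}
\begin{proof}
It is \emph{efficient} by Lemma~\ref{lem:alg}, and \emph{individually rational} because holdings only improve.

Let $x=\TC(R)$.
We show that a clean run to $x$ at $R$ is also a run at $(R^x_i,R_{-i})$.
Whenever $i$ holds an interior object, that object is $x_i$, so (O2) persists.
Whenever $i$ gives up $a$ in a ring $C$, both $x_i$ and $\pi_C(a)$ are preferred to $a$, so $x_i\in B_C(a)$.
By cleanness, $x_i\notin I(C)$.
So (O1) persists by Lemma~\ref{lem:ring}(a).
Since $x$ remains efficient, $\TC(R^x_i,R_{-i})=x$.
Two reports that give $i$ the same object thus yield the same allocation as a report ranking that object first.
This is \emph{non-bossiness}.

For OSP, fix how the choices in step 2 are made.
At each step, let the remaining agents answer in turn, by leaving or by naming a branch.
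Allow only answers that, together with the agent's earlier answers, are truthful for some preference in $\D$.
Every play is then the truthful play of some profile.

Consider an agent holding $a$.
If the truthful answer is to leave, it secures the best remaining object.
If it is to name $B$, truthful play ends with an object at least as good as $a$.
Any other answer ends with $a$, or with an object above $a$ under a preference that names another branch.
Such an object lies outside $B$ and is truly worse than $a$.
So the rule is OSP, and hence \emph{strategy-proof}.
\end{proof}

\begin{prop}\label{prop:eq}
For each $R$, $\E^{\TC}(R)=\A(R)$.
\end{prop}
\begin{proof}
Fix an allocation $x$ and a clean run $\rho$ from $\omega$ to $x$ at $R^x$.

\medskip\noindent\textsc{Claim.} For any profile $R'$ with $x\in\A(R')$, $\rho$ is a run at $R'$.

\medskip
Suppose $\rho$ has arrived at $h$, and fix a run $\sigma$ from $h$ to $x$ at $R'$.
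Let $C$ be the next ring of $\rho$.
It suffices to show that $C$ is open at $h$ under $R'$ and that $\sigma$ uses $C$.
Lemma~\ref{lem:join}(a) then lets us continue by induction.

The holders of $I(C)$ already hold their objects in $x$, so they never trade in $\sigma$.
The holder $i$ of any $a\in C$ has $x_i\in B_C(a)\setminus I(C)$, as in the proof of Lemma~\ref{lem:osp}.
So $i$ trades in $\sigma$ and prefers $x_i$ to $a$ under $R'$.
By Lemma~\ref{lem:ring}(a), $C$ satisfies (O1) at $h$ under $R'$.

Let $C'$ be the first ring of $\sigma$ that meets $C$, say in $a$.
Just before it trades, the objects of $C$ and $I(C)$ are held as at $h$, and $B_{C'}(a)=B_C(a)$.
The ring $C'$ misses $I(C)$.
The ring $C$ misses $I(C')$, by Lemma~\ref{lem:ring}(b) and $a\in C'$.
So $C'=C$ by Lemma~\ref{lem:ring}(c).
Hence $C$ is open at that moment, and therefore also at $h$.
This proves the claim.

\medskip
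Being a run is a separate condition on each agent's preference.
If $x\in\A(R)$, the claim therefore shows that $\rho$ is a run at each $(R_i,R^x_{-i})$.
Since $x$ is efficient there, $\TC(R_i,R^x_{-i})=x$.
By Lemma~\ref{lem:ne}(b), $x\in\E^{\TC}(R)$.

Conversely, let $x\in\E^{\TC}(R)$.
Then $x=\TC(R_i,R^x_{-i})\in\A(R_i,R^x_{-i})$ for each $i$.
By the claim, $\rho$ meets the conditions on $R_i$ for each $i$.
So $\rho$ is a run at $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
We noted in Section~\ref{sec:prelim} that (i) implies (ii), and Proposition~\ref{prop:nec} gives (iii).
Under (iii), the tree crawler is admissible and OSP by Lemma~\ref{lem:osp}.
By Proposition~\ref{prop:eq} and Lemma~\ref{lem:join}(b), its equilibrium allocations form a finite set that is closed under $\vee$ and has least element $\omega$.
Such a set is a lattice.
Its greatest element is $\TC(R)$ by Lemma~\ref{lem:alg}.
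\end{proof}

\subsection*{Symmetric domains}
We use the characterization of \citet{bh}.
A set of preferences is group-separable if and only if both of the following hold:
\begin{enumerate}
\item[(G1)] in each triple, some object is never ranked in the middle;
\item[(G2)] no two preferences rank four objects as $abcd$ and $bdac$.
\end{enumerate}
If a symmetric domain violates (G1), it induces all six rankings on some triple.
If it violates (G2), label $a,b,d,c$ as $0,1,2,3$.
The two rankings and their reverses are then
\begin{equation}\label{eq:four}
Q_k=(k,\ k+1,\ k+3,\ k+2),\qquad k=0,1,2,3,
\end{equation}
with addition modulo $4$.

\begin{lem}\label{lem:four}
If $\D$ induces the rankings \eqref{eq:four} on four objects, no admissible rule satisfies truthful dominance.
\end{lem}
\begin{proof}
Suppose $f$ does.
By Lemma~\ref{lem:basic}(b), assume $O=\{0,1,2,3\}$.
We list profiles and allocations in the order of the agents.

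Let $R=(Q_0,Q_2,Q_0,Q_2)$, and let $x$ swap $2$ and $3$.
Agent $0$ stays, and $2\sim3$ in the market $\{1,2,3\}$.
Against $R^x$, agent $1$ therefore keeps $1$.
Agent $2$ cannot get $0$ or $1$, and so gets $3$.
Hence $x\in\E^f(R)$, and $f(R)$ gives agent $3$ their first choice $2$.
By \emph{efficiency}, $f(R)=(0,3,1,2)$.

By Lemma~\ref{lem:ne}(a), the outcome is the same at $(Q_0,Q_2,Q_1,Q_2)$.
There, agents $1,2,3$ all rank $0$ below their endowments.
So agent $0$ keeps $0$ under any report and, by \emph{non-bossiness}, cannot change the outcome.
Applying Lemma~\ref{lem:ne}(a) to agent $1$, we obtain
\begin{equation}\label{eq:A}
f(Q,Q_3,Q_1,Q_2)=(0,3,1,2)\quad\text{for each }Q\in\D.
\end{equation}
The same argument, with $3$ added to all labels, gives
\begin{equation}\label{eq:B}
f(Q_2,Q_0,Q_1,Q)=(2,0,1,3)\quad\text{for each }Q\in\D.
\end{equation}

Let $R'=(Q_2,Q_3,Q_1,Q_1)$ and $y=(2,0,1,3)$, with $R^y=(Q_2,Q_0,Q_1,Q_3)$.
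Agents $0$ and $2$ get their first choices in $y$.
Against $R^y$, agent $3$ keeps $3$ by \eqref{eq:B}.
Agent $1$ cannot get $3$ and so gets $0$.
Hence $y\in\E^f(R')$, and $f(R')$ gives $2$ to agent $0$ and $1$ to agent $2$.
Agent $3$ is left with $0$ or $3$.
By \eqref{eq:A}, reporting $Q_2$ would give agent $3$ the object $2$, which $Q_1=(1,2,0,3)$ ranks above both.
This contradicts \emph{strategy-proofness}.
\end{proof}

The next proof restricts the game to a subset of profiles, as in \citet{ag}.

\begin{lem}\label{lem:dead}
Let $S\subseteq O$ with $|S|\ge2$.
Suppose that each $a\in S$ is last in some ranking in $\D|_S$.
Suppose also that, for all distinct $a,b\in S$, some ranking in $\D|_S$ puts $b$ above $a$ but not first.
Then no admissible rule is OSP.
\end{lem}
\begin{proof}
Fix reports under which the agents outside $S$ stay.
Let $K$ be the product set of profiles in which, moreover, no agent in $S$ ranks their endowment first in $S$.
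For $a\in S$, let $R^*_a$ rank $a$ last in $S$.

At some profile in $K$, agent $a$ reports $R^*_a$ and each other $b\in S$ ranks $b$ above $a$.
There agent $a$ keeps $a$, by \emph{individual rationality}.
On the other hand, each report of agent $a$ allowed in $K$ obtains its best object in $S$ at some profile in $K$.
To see this, complete the first choices to a cyclic permutation of $S$ and use \emph{efficiency}.

The rule is thus not constant on $K$.
In any implementation, consider the first history at which the plays of profiles in $K$ diverge.
Every profile in $K$ reaches it, and some agent $a\in S$ moves there.
Some report allowed in $K$ prescribes a different action than $R^*_a$ does.
Following $R^*_a$ may end with $a$, while that other action may end with another object of $S$, which is better.
So the implementation is not OSP.
\end{proof}

An allocation $x$ is \emph{stable} if no agent $i$ both prefers some $x_j$ to $x_i$ and has priority over $j$ at $x_j$.
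Three classical facts hold for any strict priorities.
One stable allocation dominates all others \citep{gs}.
The rule selecting it is \emph{strategy-proof} \citep{df,roth}.
The stable allocations form a lattice under $\succeq_R$, a result of Conway \citep[see][]{knuth}.

\begin{prop}\label{prop:hier}
On a minimally rich group-separable domain, the hierarchical rule is admissible, and its equilibrium allocations are the stable allocations.
\end{prop}
\begin{proof}
A half $G$ never rejects an owner of one of its objects, since these $|G|$ agents have the highest priority at $G$.
If $i$ is not such an owner and $o\in G$, the agents ahead of $i$ at $G$ are exactly those ahead of $i$ at $o$.
Hence:
\begin{quote}
($*$) if $G$ rejects $i$, every agent it admits has priority over $i$ at every object of $G$.
\end{quote}

Let $x$ be the outcome.
If $i$ prefers $x_j$ to $x_i$, then at the split separating these two objects, the half containing $x_j$ rejected $i$ and admitted $j$.
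By ($*$), $x$ is stable.

Suppose $y\ne x$ dominates $x$.
Take a largest group in which $y$ moves some agent from one half to the other.
The same agents occupy this group under $x$ and $y$, so agents move in both directions.
Then both halves rejected applicants, which is impossible.
So $x$ is efficient.
It is therefore the dominant stable allocation, and the rule is \emph{strategy-proof}.
Owners have top priority at their own objects, so stable allocations are \emph{individually rational}.

Let agent $i$ switch to a report ranking $x_i$ first.
At each split, $i$ either applies as before or withdraws an application that was rejected.
Neither changes the assignment to the halves.
As in Lemma~\ref{lem:osp}, the rule is \emph{non-bossy}, so Lemma~\ref{lem:ne} applies.

If an allocation $y$ is stable at $R$, it is stable and efficient at each $(R_i,R^y_{-i})$.
So it is selected there, and it is an equilibrium allocation at $R$.

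Conversely, suppose $i$ prefers $o=y_j$ to $y_i$ and has priority over $j$ at $o$.
Let $i$ rank $o$ first against $R^y$.
Write $N(G)$ for the set of agents whom $y$ places in $G$.
We show, descending through the groups $G$ that contain $o$, that the agents assigned to $G$ include $i$ and lie in $N(G)\cup\{i\}$.

This holds for $O$.
Suppose it holds for a group with halves $G\ni o$ and $G'$.
The applicants to $G'$ lie in $N(G')$, so $G'$ rejects nobody.
Thus $G$ is filled from its own applicants, who lie in $N(G)\cup\{i\}$.
If $G$ rejected $i$, it would admit all of $N(G)$, including $j$, contrary to ($*$).
So the statement holds for $G$.

Hence $i$ can obtain $o$ against $R^y$.
By \emph{strategy-proofness} and Lemma~\ref{lem:ne}(b), $y$ is not an equilibrium allocation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
(a) If an admissible rule satisfies truthful dominance, Lemma~\ref{lem:triple} gives (G1) and Lemma~\ref{lem:four} gives (G2).
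Conversely, on a group-separable domain, the hierarchical rule is a lattice rule by Proposition~\ref{prop:hier}.
The allocation $\omega$ is stable and is dominated by every stable allocation.

(b) Suppose an admissible rule is OSP.
The hypotheses of Lemma~\ref{lem:dead} hold for a triple with all six rankings.
They also hold for the rankings \eqref{eq:four}.
There $k+2$ is last in $Q_k$, and the ordered pairs $(k+1,k+3)$, $(k+1,k+2)$, and $(k+3,k+2)$ cover all ordered pairs as $k$ varies.
So $\D$ is group-separable.

If its hierarchy is not a caterpillar, some split has two objects $a,b$ in one half and two objects $c,d$ in the other.
Let $S=\{a,b,c,d\}$.
A ranking of $S$ with $a$ first begins with $a,b$.
It puts $b$ second and above $c$ and $d$.
Its reverse puts $a$ last and $b$ third.
By minimal richness and symmetry, such rankings exist with each member of $S$ in the role of $a$.
Lemma~\ref{lem:dead} gives a contradiction.

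Conversely, let the hierarchy be a caterpillar.
At a group with halves $\{o\}$ and $G$, offer $o$ to the assigned agents in order of priority at $o$ until one accepts.
If all decline, give $o$ to the assigned agent with the lowest priority at $G$.
This implements the hierarchical rule.
Each agent ranks $o$ either first or last among the remaining objects.
In the first case, accepting yields the best possible object.
In the second, declining yields nothing worse than $o$.
So the implementation is OSP.
\end{proof}

\subsection*{The division problem}
The cyclic pattern below is borrowed from the three-party process without causal order studied by \citet{bw}.

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Normalize the amount to $6$, and let $p_i$ be the reported peak of agent $i$.
Read the indices $1,2,3$ cyclically, and call $i\in\{1,2,3\}$ \emph{postponed} if $p_{i+1}<2\le p_{i+2}$.
This does not depend on $p_i$.
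If $i$ is postponed, then neither $i+1$ nor $i+2$ is, whatever $i$ reports.

First give $\min\{p_i,2\}$ to each $i\le3$ who is not postponed.
Then form a queue consisting of these agents in index order, then agent $4$, then the postponed agent if there is one.
In turn, each agent but the last is brought up to their peak as far as the supply allows.
The last agent takes what is left.

If the last agent gets more than their peak, all others get exactly their peaks.
Otherwise nobody gets more than their peak.
So the rule is \emph{efficient}.

Whether an agent is last does not depend on their report, and the last agent's report has no effect.
Any other agent $i$ gets $\min\{p_i,c_i\}$, where $c_i$ is what $i$ would get by reporting the peak $6$.
For $i\le3$, this holds because $c_i\ge2$ and all reports with $p_i\ge2$ produce the same queue.
So the rule is \emph{strategy-proof}.

In an equilibrium with true peaks $p^0$, each agent who is not last gets $\min\{p^0_i,c_i\}$.
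Hence $\min\{p_i,2\}=\min\{p^0_i,2\}$ for each $i\le3$ who is not postponed.
If $i$ is postponed, the other two agents are thus on their true sides of $2$, and $i$ is also postponed under the truth.
If nobody is postponed, all three are on their true sides, and nobody is postponed under the truth.
The queue and the first-round amounts are therefore the truthful ones.
By induction along the queue, so is the allocation.

Finally, fix $p_4=6$, and give each $i\le3$ two possible preferences.
One has peak $2$.
The other has peak $1$ and prefers $2$ to $0$.
On these eight profiles, such an agent gets $0$ if postponed and their peak otherwise.
Both events are possible under either preference.
In any implementation, consider the first history at which the eight plays diverge.
The agent who moves there may end with $0$ by following the strategy for peak $1$, and with $2$ by taking the other action.
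So the rule is not OSP.
\end{proof}

\end{document}
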